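\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}_n}

\title{Short proofs and optimal exponents for the quantitative\\ P\'olya and Makai inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amato, Gavitone and Sannipoli estimated the deficits in three inequalities of P\'olya and Makai for convex sets by powers of a remainder built from perimeter, inradius and volume. We give a short, direct proof of each of their estimates. The proofs also improve the results: the exponent drops from $3$ to $2$ for the torsional rigidity and from $4$ to $1$ for the first Dirichlet eigenvalue, both new values being optimal, and we obtain the best constant in the lower bound for the Makai deficit.
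\end{abstract}

\section{Introduction}
Let $n\ge2$ and let $\K$ be the family of bounded, convex, non-empty open sets in $\R^n$. The torsional rigidity and the first Dirichlet eigenvalue of $\Omega\in\K$ are
\[
T(\Omega)=\max_{\varphi\in H^1_0(\Omega)}\int_\Omega\big(2\varphi-|\nabla\varphi|^2\big)\,dx,
\qquad
\lambda(\Omega)=\min_{\varphi\in H^1_0(\Omega)\setminus\{0\}}\frac{\int_\Omega|\nabla\varphi|^2\,dx}{\int_\Omega\varphi^2\,dx}.
\]
Optimizing over the multiples of $\varphi$ turns the first formula into the usual quotient. We write $|\Omega|$, $P(\Omega)$ and $R_\Omega$ for volume, perimeter and inradius, and we consider three scale invariant deficits:
\[
\begin{aligned}
&\textbf{(i)}&& D_T(\Omega)=\frac{T(\Omega)P(\Omega)^2}{|\Omega|^3}-\frac13 &&\textit{(P\'olya torsion deficit)},\\
&\textbf{(ii)}&& D_\lambda(\Omega)=\frac{\pi^2}{4}-\frac{\lambda(\Omega)|\Omega|^2}{P(\Omega)^2} &&\textit{(P\'olya eigenvalue deficit)},\\
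&\textbf{(iii)}&& D_M(\Omega)=\frac13-\frac{T(\Omega)}{R_\Omega^2|\Omega|} &&\textit{(Makai deficit)}.
\end{aligned}
\]
In the plane, the first two are non-negative by P\'olya \cite{Po} and the third by Makai \cite{Ma}. For higher dimensions see \cite{DG,DGG}. All three tend to zero along flattening cylinders, and so does the remainder term
\[
\beta(\Omega)=\frac{P(\Omega)R_\Omega}{|\Omega|}-1\in(0,n-1].
\]
After a planar estimate for $D_T$ in \cite{AMPS}, Amato, Gavitone and Sannipoli \cite[Theorems 1.2--1.4]{AGS} proved that, for all $\Omega\in\K$ and with $\beta=\beta(\Omega)$,
\begin{align}
\frac{n+1}{3}\,\beta&\ge D_T(\Omega)\ge\frac{\beta^3}{2^3\,3^4\,n^3},\label{old1}\\
\frac{\pi^2}{2}\,\beta&\ge D_\lambda(\Omega)\ge\frac{\pi^2\beta^4}{2^5\,3^4\,n^3(2n-1)},\label{old2}\\
\frac23\,\beta&\ge D_M(\Omega)>\frac{n+1}{3n(2n-1)}\,\beta.\label{old3}
\end{align}
The difficulty lies in the lower bounds. In \cite{AGS}, the first two rest on a lemma, proved in part by contradiction, about the volume and the perimeter of one inner parallel set. The third comes from a differential inequality for the volumes of the inner parallel sets, used twice among several integrations by parts. The Robin versions in \cite{BMS} use the same auxiliary results and have the same exponents.

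Our purpose is to prove \eqref{old1}--\eqref{old3} without these auxiliary results. We obtain them in the following stronger form.

\begin{theorem}\label{thmT}
For every $\Omega\in\K$,
\[
\frac{n+1}{3}\,\beta\ge D_T(\Omega)\ge\frac{\beta^2}{16n^2}.
\]
\end{theorem}

\begin{theorem}\label{thmL}
For every $\Omega\in\K$,
\[
\frac{\pi^2}{2}\,\frac{\beta}{1+\beta}\ge D_\lambda(\Omega)\ge\frac{\pi^2}{54}\,\frac{\beta}{1+\beta}.
\]
\end{theorem}

\begin{theorem}\label{thmM}
For every $\Omega\in\K$,
\[
\frac23\,\beta\ge D_M(\Omega)>\frac{n+4}{3(n+1)(n+2)}\,\beta.
\]
\end{theorem}

These statements contain \eqref{old1}--\eqref{old3}, constants included. Indeed $\beta/n<1$ and $1+\beta\le n$, so that
\[
\frac{\beta^2}{n^2}\ge\frac{\beta^3}{n^3},\qquad
\beta\ge\frac{\beta}{1+\beta}\ge\frac\beta n\ge\frac{\beta^4}{n^3(2n-1)},
\]
while $n(2n-1)(n+4)-(n+1)^2(n+2)=(n-2)(n^2+5n+1)\ge0$.

\begin{remark}
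Each lower bound comes from one observation.
\begin{itemize}
\item For Theorem \ref{thmT}, we add to the torsion profile of a slab a shrunken copy of itself, and expand the square. The cross term is small because the distance function is concave.
\item For Theorem \ref{thmL}, we apply P\'olya's inequality both to $\Omega$ and to an outer parallel set of $\Omega$. At least one of the two applications yields a gain.
\item For Theorem \ref{thmM}, we write the remainder and a lower bound for the deficit as integrals against the same measure, and apply Chebyshev's integral inequality.
\end{itemize}
Several ingredients are borrowed. Test functions of the distance to the boundary are P\'olya's \cite{Po}, and the level $|\Omega|/P(\Omega)$ is already central in \cite{AGS}. Shrinking towards the centre of an inscribed ball is a standard device; compare Larson's perimeter bound \cite{La}. The passage from $T(\Omega)$ to the second moment of the distance is Makai's \cite{Ma}, and the upper bounds are deduced as in \cite{AGS}. The works closest to our proof of Theorem \ref{thmM} are \cite{AGS2,PP}. They use the same concavity property of the perimeter to bound that moment, through a comparison with the profiles $(1-at)^{n-1}$, in order to find the supremum of $D_T$.
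\end{remark}

\noindent\textbf{Plan of the paper:} Section 2 collects the classical facts we need. The three theorems are proved in Section 3. Section 4, on which the proofs do not depend, shows the optimality of the two exponents and of the lower constant in Theorem \ref{thmM}.

\section{Preliminary results}
\subsection{The distance function and the parallel sets}
Fix $\Omega\in\K$, put $R=R_\Omega$, and choose the origin so that the ball $B_R$ centred at $0$ lies in $\Omega$. Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. It is concave on $\R^n$, its maximum is $d(0)=R$, and $|\nabla d|=1$ a.e. For $t<R$ set
\[
\Omega_t=\{d>t\},\qquad P(t)=P(\Omega_t).
\]
Thus $\Omega_0=\Omega$ and $\Omega_{-t}=\Omega+B_t$ for $t>0$. The coarea formula gives, for continuous $F$ and $a<R$,
\begin{equation}\label{coarea}
\int_{\Omega_a}F(d)\,dx=\int_a^RF(t)P(t)\,dt.
\end{equation}
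On convex bodies the perimeter is increasing under inclusion, and $P^{1/(n-1)}$ is concave under Minkowski combinations (the Brunn--Minkowski theorem for surface area, \cite[Theorem 7.4.5]{Sc}). Since $d$ is concave, it follows that
\begin{equation}\label{BM}
L(t):=P(t)^{\frac1{n-1}}\ \text{ is positive, concave and decreasing on }(-\infty,R).
\end{equation}
The decrease is strict, because $L$ is concave and $L(t)\to\infty$ as $t\to-\infty$. Being concave and positive, $L$ also has the property that $L(t)/(R-t)$ is non-decreasing. Hence $(1-t/R)^{n-1}P(0)\le P(t)<P(0)$ on $(0,R)$, and integration gives the known range $0<\beta\le n-1$.

\subsection{Two classical bounds}
The first inequality below is due to Makai \cite{Ma} in the plane and to Crasta \cite{Cr} in general; see also \cite{PZ}. The second is due to Hersch \cite{He} and Protter \cite{Pr}. Both are also used in \cite{AGS}. We recall Makai's slicing argument, which gives the two together.

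\begin{prop}\label{classical}
For every $\Omega\in\K$,
\[
T(\Omega)\le\int_\Omega d^2\,dx,\qquad \lambda(\Omega)\ge\frac{\pi^2}{4R^2}.
\]
\end{prop}

\begin{proof}
Take $\varphi\in C_c^\infty(\Omega)$ and an open convex polytope $\Pi\subset\Omega$ containing its support. Up to a null set, $\Pi$ is the disjoint union of segments $\{y+t\nu:0<t<\rho(y)\}$ along which the distance $d_\Pi$ to $\partial\Pi$ equals $t$. Here $y$ runs over the facets, $\nu$ is the inner unit normal, and $\rho\le R$. The function $v(t)=\varphi(y+t\nu)$ vanishes at $t=0$, so
\begin{equation}\label{oneD}
\int_0^\rho(2v-v'^2)\,dt=\int_0^\rho t^2\,dt-\int_0^\rho(\rho-t-v')^2\,dt,
\qquad
\int_0^\rho v'^2\,dt\ge\frac{\pi^2}{4R^2}\int_0^\rho v^2\,dt,
\end{equation}
by an integration by parts and by Wirtinger's inequality. Integrate in $y$ over each facet, and use $|v'|\le|\nabla\varphi|$ and $d_\Pi\le d$.
\end{proof}

\begin{remark}\label{strict}
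The first inequality is strict. This is also a result of Crasta \cite{Cr} (see the account in \cite[Section 2]{AGS2}), and we need it only for the sign $>$ in Theorem \ref{thmM}. For completeness, here is a proof.

The function $z=\rho t-t^2/2-v$ vanishes at $0$ and satisfies $z\ge t^2/2-v$. Hence the discarded term $\int z'^2$ in \eqref{oneD} is at least $R^{-2}\int(t^2/2-v)_+^2$. Let $\Pi$ increase to $\Omega$, and then let $\varphi$ tend to the solution $U\in H^1_0(\Omega)$ of $-\Delta U=1$. We get
\[
\int_\Omega d^2\,dx-T(\Omega)\ge R^{-2}\int_\Omega(d^2/2-U)_+^2\,dx,
\]
so it suffices to see that $U(0)<R^2/2$. As $d$ is concave, $h=Rd-d^2/2-U\in H^1_0(\Omega)$ satisfies $-\Delta h=-(R-d)\Delta d\ge0$ weakly. By the strong maximum principle, either $h(0)>0$, as required, or $h\equiv0$. In the latter case, testing $-\Delta U=1$ with $d$ gives $\int_0^R(R-2t)P(t)\,dt=0$, which is impossible because $P(t)$ is strictly decreasing.
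\end{remark}

\section{Proofs of the main results}
In the first two proofs we rescale $\Omega$ so that
\[
|\Omega|=P(\Omega)=:V,\qquad\text{and therefore}\qquad R=1+\beta.
\]
On $\Omega$ we set $u=(1-d)_+$. If $F\ge0$ is continuous and $F(0)=0$, then \eqref{coarea} and $P(t)\le V$ give
\begin{equation}\label{slab}
\int_\Omega F(u)\,dx=\int_0^1F(\tau)P(1-\tau)\,d\tau\le V\int_0^1F(\tau)\,d\tau.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{thmT}]
Let $\varphi=(1-u^2)/2\in H^1_0(\Omega)$, so that $|\nabla\varphi|=u$ a.e. By \eqref{slab} we have $\int_\Omega u^2\le V/3$, whence
\begin{equation}\label{phi}
\int_\Omega|\nabla\varphi|^2\,dx\le\frac V3\le\int_\Omega\varphi\,dx.
\end{equation}
Put $s=n/(n+1)$ and $b=\beta/n<1$. Define $\psi(x)=s^2\varphi(x/s)$ on $s\Omega$ and $\psi=0$ elsewhere. By scaling, $\psi$ satisfies \eqref{phi} with $s^{n+2}V$ in place of $V$.

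For $x\in\Omega$, concavity gives $d(sx)\ge s\,d(x)+(1-s)(1+\beta)$. Since $(1-s)\beta=sb$, this means
\[
1-d(sx)\le s\big(1-d(x)-b\big)\le s(1-b)\big(1-d(x)\big).
\]
Taking positive parts, $u(sx)\le s(1-b)u(x)$, that is,
\[
|\nabla\varphi|\le(1-b)|\nabla\psi|\qquad\text{a.e. in }s\Omega.
\]
Now use $\varphi+b\psi$ as a test function:
\begin{align*}
T(\Omega)&\ge\int_\Omega\big(2\varphi-|\nabla\varphi|^2\big)\,dx+2b\int_\Omega\psi\,dx-\big(2b(1-b)+b^2\big)\int_\Omega|\nabla\psi|^2\,dx\\
&\ge\frac V3\big(1+s^{n+2}b^2\big).
\end{align*}
So $D_T(\Omega)\ge s^{n+2}\beta^2/(3n^2)$. Finally $s^{n+2}$ increases with $n$, hence $s^{n+2}\ge(2/3)^4>3/16$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thmL}]
Let $\Lambda=4\lambda(\Omega)/\pi^2$, so that $D_\lambda(\Omega)=\frac{\pi^2}{4}(1-\Lambda)$, and define $\delta\in(0,1)$ by $P(1/2)=(1-\delta)V$. The identity in \eqref{slab} and the monotonicity of $P(t)$ give
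\[
S:=\frac1V\int_\Omega\sin^2\frac{\pi u}{2}\,dx\le\frac12-\delta\int_0^{1/2}\sin^2\frac{\pi\tau}2\,d\tau
=\frac12-\delta\Big(\frac14-\frac1{2\pi}\Big)\le\frac12-\frac{\delta}{12}.
\]
With the test function $\cos(\pi u/2)$ we obtain
\begin{equation}\label{first}
\Lambda\le\frac{S}{1-S}\le\frac{6-\delta}{6+\delta}\le1-\frac{2\delta}{7}.
\end{equation}
In particular, by scale invariance, P\'olya's inequality $D_\lambda\ge0$ holds on all of $\K$.

We apply it to $K=\Omega+B_{1/2}$. From $B_R\subset\Omega$, from \eqref{coarea}, and from the consequence $P(-1/2)P(1/2)\le P(0)^2$ of \eqref{BM}, we have respectively
\[
K\subset\Big(1+\frac1{2R}\Big)\Omega,\qquad |K|\ge\frac32V,\qquad P(K)\le\frac{V}{1-\delta}.
\]
By the monotonicity and the scaling of $\lambda$,
\[
\Lambda\le\sqrt\Lambda\le\Big(1+\frac1{2R}\Big)\frac{P(K)}{|K|}\le\frac{2+1/R}{3(1-\delta)}.
\]
Hence $\Lambda-\delta\le(1-\delta)\Lambda\le1-\frac13(1-1/R)$. Together with \eqref{first}, this yields
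\[
\frac13\,\frac{\beta}{1+\beta}\le1-\Lambda+\delta\le\frac92\,(1-\Lambda),
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thmM}]
This time we rescale so that $R=1$. The function $P(t)$ is bounded and absolutely continuous on $[0,1)$; below, primes denote right derivatives. By \eqref{BM} and the monotonicity of $L(t)/(1-t)$, the function
\[
w(t):=\frac{-P'(t)}{n(1-t)^{n-2}}=\frac{n-1}{n}\Big(\frac{L(t)}{1-t}\Big)^{n-2}\big(-L'(t)\big)
\]
is non-negative and non-decreasing. Let $dm=n(1-t)^{n-1}dt$, a probability measure on $(0,1)$, and note that $w\,dm=-(1-t)P'(t)\,dt$. Proposition \ref{classical}, Remark \ref{strict} and one integration by parts in each line give
\begin{align*}
\beta\,|\Omega|&=P(0)-\int_0^1P(t)\,dt=\int w\,dm,\\
D_M(\Omega)\,|\Omega|&>\int_0^1\Big(\frac13-t^2\Big)P(t)\,dt=\frac13\int(t+t^2)\,w\,dm.
\end{align*}
Both $t+t^2$ and $w$ are non-decreasing, so Chebyshev's integral inequality gives
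\[
\int(t+t^2)\,w\,dm\ge\int(t+t^2)\,dm\int w\,dm=\frac{n+4}{(n+1)(n+2)}\,\beta\,|\Omega|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds]
Recall that $P(\Omega)R/|\Omega|=1+\beta$. The inequalities $D_M\ge0$, $\lambda(\Omega)R^2\ge\pi^2/4$ and $D_T\ge0$, all proved above, can be rewritten in this order as
\[
D_T\le\frac{(1+\beta)^2-1}{3},\qquad
D_\lambda\le\frac{\pi^2}{4}\Big(1-\frac1{(1+\beta)^2}\Big),\qquad
D_M\le\frac13\Big(1-\frac1{(1+\beta)^2}\Big).
\]
It remains to use $2+\beta\le n+1$ and $1-(1+\beta)^{-2}\le2\beta/(1+\beta)$.
\end{proof}

\section{Sharpness}
The two sides of Theorem \ref{thmL} have the same order and $\beta$ takes arbitrarily small values, so the exponent $1$ is optimal there. For the other two theorems we use thin domains of the kind studied in \cite{BBP}.

\begin{prop}\label{sharp}
If $D_T\ge c\,\beta^\gamma$ on $\K$ with $c>0$, then $\gamma\ge2$; if moreover $\gamma=2$, then $c\le1/(n^2-1)$. The constant in the lower bound of Theorem \ref{thmM} cannot be increased.
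\end{prop}

\begin{proof}
Let $G$ be the unit ball of $\R^{n-1}$ and let $\langle\cdot\rangle$ be the mean value over $G$. For $0<\eta\le1$ put $H(x')=1-\eta|x'|$ and
\[
A_\varepsilon=\{(x',x_n):x'\in G,\ |x_n|<\varepsilon H(x')\}\in\K.
\]
Then $|A_\varepsilon|=2\varepsilon|G|\langle H\rangle$ and, as $\varepsilon\to0$, $P(A_\varepsilon)\to2|G|$ and $R_{A_\varepsilon}/\varepsilon\to1$. Thus $\beta(A_\varepsilon)\to1/\langle H\rangle-1$. The identity in \eqref{oneD}, applied on the two halves of each vertical chord, gives
\begin{equation}\label{thin}
T(A_\varepsilon)\le\tfrac23\,\varepsilon^3|G|\langle H^3\rangle.
\end{equation}
Since $\langle|x'|\rangle=\frac{n-1}{n}$ and $\langle|x'|^2\rangle=\frac{n-1}{n+1}$, we find, for small $\eta$,
\begin{align*}
\lim_{\varepsilon\to0}\beta(A_\varepsilon)&=\frac{n-1}{n}\,\eta+O(\eta^2),\\
\limsup_{\varepsilon\to0}D_T(A_\varepsilon)&\le\frac{\langle H^3\rangle}{3\langle H\rangle^3}-\frac13=\frac{n-1}{n^2(n+1)}\,\eta^2+O(\eta^3).
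\end{align*}
Letting $\eta\to0$ proves the first assertion.

For $\eta=1$, the test function $(\varepsilon^2H^2-x_n^2)/2$ vanishes on $\partial A_\varepsilon$ and shows that \eqref{thin} is an equality up to $O(\varepsilon^5)$. In this case $\langle H\rangle=1/n$ and $\langle H^3\rangle=6/(n(n+1)(n+2))$. Therefore $\beta(A_\varepsilon)\to n-1$ and
\[
D_M(A_\varepsilon)\to\frac13-\frac{2}{(n+1)(n+2)}=\frac{(n+4)(n-1)}{3(n+1)(n+2)}.\qedhere
\]
\end{proof}

\section{Conclusion and open problems}
The optimal exponents of $\beta$ in the lower bounds for $D_T$, $D_\lambda$ and $D_M$ are $2$, $1$ and $1$. Two constants are left undetermined.
\begin{itemize}
\item The infimum of $D_T/\beta^2$ over $\K$ lies between $1/(16n^2)$ and $1/(n^2-1)$. We do not know its value.
\item The infimum of $(1+\beta)D_\lambda/\beta$ over $\K$ is at least $\pi^2/54$ in every dimension. We have not tried to optimize this number.
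\end{itemize}

\begin{thebibliography}{99}
\bibitem{AGS} V. Amato, N. Gavitone, R. Sannipoli, On the optimal sets in P\'olya and Makai type inequalities, \emph{ESAIM Control Optim. Calc. Var.} 32 (2026), article 55; arXiv:2410.06858.
\bibitem{AGS2} V. Amato, N. Gavitone, R. Sannipoli, The Makai inequality in higher dimensions: qualitative and quantitative aspects, arXiv:2604.14000.
\bibitem{AMPS} V. Amato, A. L. Masiello, G. Paoli, R. Sannipoli, Sharp and quantitative estimates for the $p$-torsion of convex sets, \emph{NoDEA Nonlinear Differential Equations Appl.} 30 (2023); arXiv:2109.14936.
\bibitem{BMS} R. Barbato, A. L. Masiello, R. Sannipoli, Geometrical bounds for the torsion and the first eigenvalue of the Laplacian with Robin boundary condition, arXiv:2603.26582.
\bibitem{BBP} L. Briani, G. Buttazzo, F. Prinari, Some inequalities involving perimeter and torsional rigidity, \emph{Appl. Math. Optim.} 84 (2021), 2727--2741.
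\bibitem{Cr} G. Crasta, Estimates for the energy of the solutions to elliptic Dirichlet problems on convex domains, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 134 (2004), 89--107.
\bibitem{DG} F. Della Pietra, N. Gavitone, Sharp bounds for the first eigenvalue and the torsional rigidity related to some anisotropic operators, \emph{Math. Nachr.} 287 (2014), 194--209.
\bibitem{DGG} F. Della Pietra, N. Gavitone, S. Guarino Lo Bianco, On functionals involving the torsional rigidity related to some classes of nonlinear operators, \emph{J. Differential Equations} 265 (2018), 6424--6442.
\bibitem{He} J. Hersch, Sur la fr\'equence fondamentale d'une membrane vibrante: \'evaluations par d\'efaut et principe de maximum, \emph{Z. Angew. Math. Phys.} 11 (1960), 387--413.
\bibitem{La} S. Larson, A bound for the perimeter of inner parallel bodies, \emph{J. Funct. Anal.} 271 (2016), 610--619.
\bibitem{Ma} E. Makai, On the principal frequency of a membrane and the torsional rigidity of a beam, in \emph{Studies in Mathematical Analysis and Related Topics}, Stanford University Press, 1962, 227--231.
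\bibitem{PP} G. Pisante, F. Prinari, Sharp Makai-type inequalities for the best Poincar\'e--Sobolev constants, arXiv:2604.11973.
\bibitem{Po} G. P\'olya, Two more inequalities between physical and geometrical quantities, \emph{J. Indian Math. Soc.} 24 (1960), 413--419.
\bibitem{PZ} F. Prinari, A. C. Zagati, On the sharp Makai inequality, \emph{J. Convex Anal.}; arXiv:2307.06086.
\bibitem{Pr} M. H. Protter, A lower bound for the fundamental frequency of a convex region, \emph{Proc. Amer. Math. Soc.} 81 (1981), 65--70.
\bibitem{Sc} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.
\end{thebibliography}

\end{document}
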